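\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ep}{\tilde p}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Lag}{\mathbf{Lag}}
\newcommand{\Frz}{\mathbf{Freeze}}
\newcommand{\zig}{\textsc{zig}}
\newcommand{\zag}{\textsc{zag}}
\title{Outlier-Tolerant Algorithms for Minimizing Flow Time\\ on One or Many Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online minimization of total flow time on $m$ identical machines, where each job arrives with an estimate of its processing time. The known guarantees depend on the distortion $\mu$, which is set by the worst estimates in the input. They are $O(\mu)$ on one machine and $O(\mu\log P)$ on several, for processing times in $[1,P]$. A single bad estimate can make them vacuous.

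Let $\mu(k)$ be the least distortion attainable by ignoring $k$ jobs, and let $\Phi=\min_k\{\mu(k)+\log(2+k/m)\}$. We give randomized algorithms which know nothing about the errors, and are $O(\Phi)$-competitive on one machine and $O(\Phi+\log P)$-competitive on several. Matching lower bounds hold for every error profile $\mu(\cdot)$. The second result is new even without outliers, where it replaces $\mu\log P$ by the optimal $\mu+\log P$.
\end{abstract}

\section{Introduction}

Jobs are released over time and must be scheduled preemptively. The \emph{flow time} of a job is the time between its release and its completion, and an online algorithm seeks to minimize the sum of the flow times.

\paragraph{The two extremes.}
When processing times are known, SRPT is optimal on one machine~\cite{Sch}. On several machines the best competitive ratio is $\Theta(\log P)$~\cite{LR}. When nothing is known about processing times, the best ratio for $n$ jobs on one machine is $\Theta(\log n)$, and it requires randomization~\cite{MPT,KP,BL}.

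\paragraph{The robust model.}
Azar, Leonardi and Touitou~\cite{ALT21} proposed giving the algorithm an estimate for each job. The \emph{distortion} $\mu$ is the largest underestimation factor times the largest overestimation factor. Their ZigZag algorithm~\cite{ALT22} is $O(\mu\log\mu)$-competitive without knowing $\mu$. They also proved a lower bound of $\Omega(\mu)$, and asked about multiple machines. Since then, Gupta, Kumar, Panigrahi and Wang~\cite{GKPW} have achieved $O(\mu)$ on one machine, and Azar, Peretz and Touitou~\cite{APT} have achieved $O(\mu\log P)$ on several.

\paragraph{Outliers.}
These results need \emph{every} estimate to be good. Suppose a job of size $n$ is estimated at $1$, and is followed by $n$ correctly estimated unit jobs, one per time unit. The algorithms of~\cite{ALT22,GKPW} never preempt the first job, and lose a factor of $\Omega(n)$. One could discard all estimates and lose $\Theta(\log n)$, but this is a high price for one mistake.

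Averaging the errors does not give a usable measure, since an adversary can dilute any average with a long stream of correctly estimated jobs~\cite{ALT21}. Such a stream does not, however, reduce the \emph{number} of bad estimates. We therefore consider the whole \emph{error profile} of the input: $\mu(k)$ is the least distortion attainable by ignoring at most $k$ jobs. We show that the difficulty of a profile is captured by
\[
\boxed{\ \Phi=\min_{k\ge0}\ \Bigl\{\mu(k)+\log\Bigl(2+\frac km\Bigr)\Bigr\}.\ }
\]

\subsection{Our Results}

Neither of our algorithms is given any information about the errors.
\begin{enumerate}
\item On one machine, the randomized algorithm $\Lag$ is $O(\Phi)$-competitive (Theorem~\ref{thm:one}).
\item On $m\ge2$ machines, the randomized algorithm $\Frz$ is $O(\Phi+\log P)$-competitive (Theorem~\ref{thm:many}). In particular, it is $O(\mu+\log P)$-competitive.
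\item Both bounds are optimal for every profile, even among algorithms that know the profile (Theorem~\ref{thm:lb}). For $m\ge 2$ this assumes $\Phi\le P$; setting all estimates to $1$ already gives distortion at most $P$. Deterministic algorithms lose $\Omega(k)$ from $k$ outliers on one machine.
\end{enumerate}

For example, if all but $k$ estimates are correct up to a constant factor, then $\Lag$ is $O(\log(k+2))$-competitive. This holds however long the input is and however wrong those $k$ estimates are. We know of no earlier constant ratio even for $k=1$. The endpoints $k=0$ and $k=n$ recover the bounds of~\cite{GKPW} and~\cite{BL}.

As is usual for multilevel feedback algorithms, we assume a known lower bound on processing times, which serves as the time unit. The ratio of $\Lag$ does not depend on how small this unit is. $\Frz$ also needs the upper bound $P$, for which a polynomial overestimate suffices, and it migrates jobs. The algorithm of~\cite{APT}, in contrast, is deterministic and non-migratory.

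\subsection{Our Techniques}

Both algorithms build on randomized multilevel feedback (RMLF)~\cite{KP,BL}. There, a job enters class $c$ after being processed up to a random threshold in $[2^c,2^{c+1}]$. The density of the threshold grows exponentially, at rate $\lambda$, so a waiting job typically has about $2^c/\lambda$ work left. This fails for jobs whose size is just above $2^c$. Each of them waits with probability about $2^{-\lambda}$, which is why RMLF takes $\lambda\approx\log n$.

We use the estimates only to repair this failure. While the estimate of a job suggests that it is large, we let the job \emph{lag} with probability about $2^{-\lambda}$, meaning that it advances through the classes with less processing than usual. Now only badly estimated jobs cause trouble, and $\lambda\approx\mu+\log k$ suffices. The parameters are learned from a sparse random sample. Overestimates were identified in~\cite{ALT22} as the obstacle to learning; here the sample reveals them, because sampled jobs never lag.

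\paragraph{The $\Lag$ algorithm.}
The thresholds leave an additive error in each class, and the number of classes is unbounded. We order the jobs by a variant of the ZigZag rule, which ties the occupied classes to jobs of the optimal solution. The main difficulty is that the occupied classes are random, and could be exactly those in which the thresholds behaved badly. We show that each occupied class is either close to a scale fixed by the input, or can be recognized before the relevant random choices are made.

\paragraph{The $\Frz$ algorithm.}
On several machines, up to $m$ unfinished jobs per class can leave the algorithm behind in volume. Each such job can later be traded for $\lambda$ small ones, which leads to a ratio of $\lambda\log P$. We prevent the trade by freezing these jobs from time to time, that is, by lowering their priority. A frozen job is not stopped at a random threshold, and may be almost complete. To keep such jobs from accumulating, we store them in a stack and resume them after random delays.

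\subsection{Related Work}

The rule of leaving one small job waiting originates in semi-clairvoyant scheduling~\cite{BLMP}, and the idea of alternating it with a greedy rule is from~\cite{ALT22}. Gupta et al.~\cite{GKLSY} combine multilevel feedback with a rule that limits the number of partial jobs. Their model lets estimates arrive late, but their ratio still depends on the worst estimate. Zhao et al.~\cite{Z} obtain a constant ratio for exact predictions together with $O(P)$ for arbitrary ones. Scully, Grosof and Mitzenmacher~\cite{SGM} study bounded errors in a stochastic queue.

For total \emph{completion} time, robustness to bad predictions can be obtained by time sharing with Round Robin~\cite{PSK}. This approach is unsuitable for flow time, where a constant slowdown can be arbitrarily costly. Im et al.~\cite{IKMP} test predictions on randomly sampled jobs, also for completion time.

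\paragraph{Paper Organization.}
Section~\ref{sec:thr} develops the thresholds. Sections~\ref{sec:one} and~\ref{sec:many} present the two algorithms and can be read independently. Section~\ref{sec:lb} contains the lower bounds.

\section{Preliminaries}

Jobs are numbered in order of release, and a smaller index means an \emph{older} job. Job $j$ has release time $r_j\ge0$, processing time $p_j\ge1$ and estimate $\ep_j>0$. The algorithm learns $\ep_j$ at time $r_j$, and learns $p_j$ when $j$ completes. At any time each job is processed at rate at most $1$, and the rates sum to at most $m$. The input is fixed before the algorithm's random choices. Logarithms are to base $2$.

The distortion of a set of jobs is $\mu_1\mu_2$, where $\mu_1,\mu_2\ge1$ are minimal such that $\ep_j/\mu_2\le p_j\le\mu_1\ep_j$ on the set. For the analysis, fix $k$ attaining the minimum in $\Phi$, and call the ignored jobs \emph{outliers}. From now on $\mu_1$, $\mu_2$ and $\mu=\mu(k)$ refer to the remaining jobs.

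We write $\delta(t)$ and $\delta^*(t)$ for the numbers of pending jobs in the algorithm and in a fixed optimal solution. The total flow times are their integrals. When a time $t$ is fixed, $X$ denotes the set of jobs pending in the optimal solution at $t$, and $x_j$ denotes the processing that the algorithm has given to $j$ by $t$. Note that $X$ is not random.

\begin{fact}\label{fact:ville}
Let $z_1,z_2,\ldots\in[0,1]$ be an adapted sequence, and let $\bar z_i$ be the mean of $z_i$ given the past. Each of
$\sup_{r\ge0}\sum_{i\le r}(z_i-2\bar z_i)$ and $\sup_{r\ge0}\sum_{i\le r}(\bar z_i/2-z_i)$
exceeds $u$ with probability at most $e^{-u}$.
\end{fact}
\begin{proof}
On $[0,1]$ we have $e^z\le1+2z$ and $e^{-z}\le1-z/2$. So the exponential of each sum is a supermartingale, and Ville's maximal inequality applies.
\end{proof}

\section{Random Thresholds}\label{sec:thr}

\begin{defn}[hypotheses]
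A \emph{hypothesis} is a pair $(\lambda,\beta)$ of powers of two with $1\le\beta\le\lambda$. It asserts that $\beta\ep_j/\lambda\le p_j\le\beta\ep_j$. Hypotheses are ordered by $\lambda$, and then by $\beta$. Job $j$ \emph{violates} the hypothesis \emph{at class $c$} if
\[
\min(p_j,2^c)>\beta\ep_j,\qquad\text{or}\qquad p_j\le2^c\ \text{ and }\ p_j<\beta\ep_j/\lambda .
\]
\end{defn}

A violation at $c$ is also a violation at every higher class. It can be recognized once $j$ is complete or has received $2^c$ processing. Taking $\beta\in[\mu_1,2\mu_1)$ gives the following.

\begin{obs}\label{obs:true}
For every power of two $\lambda\ge2\mu$, some hypothesis $(\lambda,\beta)$ holds for all non-outliers.
\end{obs}

Define the distribution function $F_\lambda$ by
\[
F_\lambda(z)=2^{-\lambda}z\ \text{ on }[0,1],\qquad F_\lambda(z)=2^{\lambda(z-2)}\ \text{ on }[1,2],\qquad F_\lambda(z)=1\ \text{ for }z\ge2 .
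\]
Every job has a uniform variable $U_j\in(0,1)$ and an integer \emph{mark} $M_j\ge0$.

\begin{defn}[thresholds]\label{def:thr}
Let $T_{j,0}=0$. Given $c\ge1$ and a hypothesis $(\lambda,\beta)$, call $j$ \emph{trusted} if $M_j=0$ and $2^c\le\beta\ep_j$. With $\zeta=F_\lambda^{-1}(U_j)$, let
\[
T_{j,c}=\begin{cases}2^c(\zeta+1)&\text{if $\zeta<1$ and $j$ is not trusted,}\\ 2^c\zeta&\text{otherwise.}\end{cases}
\]
The \emph{leftover} of $j$ at class $c\ge0$ is $y_{j,c}=(p_j-T_{j,c})^+/2^c$.
\end{defn}

Thus $T_{j,c}<2^{c+1}$ always, and $T_{j,c}\ge2^c$ unless $j$ is trusted. The next lemma says that many positive leftovers must have a large sum.

\begin{lem}\label{lem:left}
Fix $c\ge1$ and a finite sequence of jobs, each with a fixed hypothesis $(\lambda_j,\beta_j)$, where $\lambda_j\le\lambda$. Suppose that all $U_j$ and $M_j$ are independent, and that $\Pr(M_j=0)\ge\frac12$ for every job that does not violate its hypothesis at $c$. Let $H$ be the sum of $2^{1-\lambda_j}$ over the jobs that do. Write $y_j=y_{j,c}$.
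\begin{enumerate}
\item[(a)] Let $Z\ge0$ be the maximum of $\sum_j\bigl(\I(y_j>0)-64\lambda y_j\bigr)$ over all suffixes of the sequence. Then $\Pr(Z>2H+33u)\le2e^{-u}$.
\item[(b)] The probability that the last positive $y_j$ exists and is at most $\eta/\lambda$ is at most $2\eta(H+8)$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide all sizes, estimates and thresholds by $2^c$. A job with $p_j\le1$ and $\beta_j\ep_j<1$ is never trusted, so its leftover is zero; delete such jobs. Call a remaining job \emph{bad} if it is a violator and $p_j<1+1/\lambda_j$. Let $w_j=2^{1-\lambda_j}$ for bad jobs, and $w_j=F_{\lambda_j}(p_j)$ for the others. We claim that
\begin{equation}\label{eq:lucky}
\Pr\bigl(y_j\ge1/(2\lambda_j)\bigr)\ge w_j/8\qquad\text{if $j$ is not bad.}
\end{equation}
If $p_j\ge1+1/\lambda_j$, it suffices that $1\le\zeta\le\min(p_j,2)-1/(2\lambda_j)$. This has probability at least $(2^{-1/2}-\frac12)w_j$.

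Otherwise $j$ is not a violator. As it was not deleted, this forces $\beta_j\ep_j\ge1$ and then $p_j\ge1/\lambda_j$. It now suffices that $M_j=0$ and $\zeta\le\min(p_j,1)/2$. This has probability at least $2^{-\lambda_j}\min(p_j,1)/4\ge w_j/8$, which proves~\eqref{eq:lucky}.

In all cases $w_j\ge F_{\lambda_j}(p_j)$ and $w_j\ge2^{-\lambda_j}/\lambda_j$. On $[0,p_j]$, the density of the threshold is therefore at most $2^{-\lambda_j}+\lambda_jF_{\lambda_j}(p_j)\le2\lambda w_j$. Hence
\begin{equation}\label{eq:wait}
\Pr(y_j>0)\le w_j,\qquad\Pr(0<y_j\le\eta/\lambda)\le2\eta w_j .
\end{equation}

For (a), expose the jobs from last to first. Apply Fact~\ref{fact:ville} to $\I(y_j>0)$ and to $\I(y_j\ge1/(2\lambda_j))$. This gives $Z',Z''$ with tails $e^{-u}$ such that, on every suffix,
\[
\sum_j\I(y_j>0)\le2\sum_jw_j+Z'\le2H+32\sum_j\I\bigl(y_j\ge1/(2\lambda_j)\bigr)+32Z''+Z'.
\]
The last sum is at most $2\lambda\sum_jy_j$.

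For (b), the probability is at most $\sum_j2\eta w_j\Pr(\text{all later leftovers are zero})$ by~\eqref{eq:wait}. Bad jobs contribute at most $2\eta H$. By~\eqref{eq:lucky}, any other job contributes at most $16\eta$ times the probability that its leftover is the last positive one.
\end{proof}

\section{The $\Lag$ Algorithm}\label{sec:one}

Throughout this section $m=1$.

\subsection{The Algorithm}

All $U_j$ and $M_j$ are drawn independently, with $\Pr(M_j\ge i)=2^{-i}$ for integers $i\ge0$. Job $i$ \emph{refutes} $(\lambda,\beta)$ at class $c$ if it violates the hypothesis at $c$ and $M_i\ge\lambda$. The threshold $T_{j,c}$ is computed from the first hypothesis that no job $i<j$ refutes at $c$. In particular, the thresholds do not depend on the schedule.

A pending job has a class, and is either \emph{full} or \emph{partial}. Jobs are released as full jobs of class $0$, and only partial jobs are processed. When a partial job $j$ of class $c$ has received $T_{j,c+1}$ in total without completing, it becomes a full job of class $c+1$. Each partial job is a \zig{} job or a \zag{} job. After all releases, completions and class changes at a given time, the algorithm acts as follows.

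\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm $\Lag$.}
\begin{enumerate}
\item Let $q$ be the partial job of lowest class. \emph{Appoint} the oldest job of the lowest nonempty class to be partial if one of the following holds:
\begin{itemize}
\item there is no partial job;
\item $q$ is \zig{}, and some pending job has a lower class;
\item $q$ is \zag{}, and at least two pending jobs have a lower class.
\end{itemize}
The appointed job is \zag{} if the pending job immediately before it in release order is a \zig{} job. Otherwise it is \zig{}.
\item Process the partial job of lowest class.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{thm}\label{thm:one}
$\Lag$ is $O(\Phi)$-competitive on one machine.
\end{thm}

\subsection{Analysis}

The theorem follows by integrating the next lemma over time.

\begin{lem}\label{lem:local}
For every time $t$, $\E[\delta(t)]\le O(\Phi)\cdot\delta^*(t)$.
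\end{lem}

Fix $t$, and let $1,\ldots,n$ be the jobs released by $t$. The algorithm does not idle while jobs are pending, so we may assume $X\ne\emptyset$. Let $L$ be the least power of two that is at least $2\mu$ and exceeds the marks of all outliers. By Observation~\ref{obs:true}, every hypothesis used has $\lambda\le L$. The largest of $k$ marks has mean $O(\log(k+2))$, so $\E[L]=O(\Phi)$.

\subsubsection{The Structure of the Schedule}

\begin{prop}
$T_{j,c}<T_{j,c+1}$ for all $j$ and $c$.
\end{prop}
\begin{proof}
We may assume $c\ge1$ and $T_{j,c+1}<2^{c+1}$. Let $(\lambda',\beta')$ and $(\lambda,\beta)$ be the hypotheses of $j$ at $c$ and $c+1$. Refutations persist to higher classes, so $\lambda'\le\lambda$. By assumption, $M_j=0$, $U_j<2^{-\lambda}$ and $2^{c+1}\le\beta\ep_j$.

We claim that $\beta'\ge\beta/2$. If $\beta>1$, then some $i<j$ refutes $(\lambda,\beta/2)$ but not $(\lambda,\beta)$ at $c+1$. This requires $\min(p_i,2^{c+1})>\beta\ep_i/2$, and hence $\min(p_i,2^c)>\beta\ep_i/4$. So $i$ refutes $(\lambda',\beta'')$ at $c$ for every $\beta''\le\beta/4$, which proves the claim.

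Thus $j$ is trusted at $c$, and $T_{j,c}=2^{c+\lambda'}U_j<2^{c+1+\lambda}U_j=T_{j,c+1}$.
\end{proof}

The following properties follow from the rules by induction over events.

\begin{obs}\label{obs:order}
\leavevmode
\begin{enumerate}
\item[(a)] If $i<j$ are pending, then the class of $i$ is at least that of $j$. It is strictly larger if $j$ is partial.
\item[(b)] An appointed job $q$ is processed at once, for a positive time. While $q$ remains partial, no other job of the same or a higher class is appointed or processed.
\item[(c)] While $q$ is processed, at most one pending job has a lower class, and none does if $q$ is \zig{}.
\end{enumerate}
\end{obs}

When $j$ is appointed in class $c$, part (a) shows that every older job with a positive mark is complete or has received $2^{c+1}$. So $T_{j,c+1}$ can be computed online. Part (a) also gives
\begin{equation}\label{eq:suffix}
\text{if $i$ is full in class $c$ at time $t$, then $y_{i,c}>0$, and $p_j-x_j\ge2^cy_{j,c}$ for all $j\in[i,n]$.}
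\end{equation}

The next proposition adapts an argument of~\cite{ALT22}.

\begin{prop}\label{prop:partial}
If there are $\delta^f$ full jobs at time $t$, then $\delta(t)\le5\delta^f+3$.
\end{prop}
\begin{proof}
It suffices to show that no four consecutive pending jobs, in release order, are all partial. If they were, their types would alternate. So three consecutive ones $q,q',q''$ would begin with a \zag{} job. By Observation~\ref{obs:order}(b), $q$ was the lowest partial job when $q'$ was appointed. Hence another full job then had a class below that of $q$ and at least that of $q'$. It is still full in that class. By Observation~\ref{obs:order}(a) it lies between $q$ and $q''$, a contradiction.
\end{proof}

\begin{defn}[recent jobs]
Let $t_c$ be the supremum of the times before $t$ at which the machine is idle or processes a class above $c$ (or $0$ if there are none). Let $Q_c$ be the set of jobs released in $[t_c,t]$, and let
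\[
V_c=\sum_{j\in Q_c\setminus X}(p_j-x_j),\qquad W_c=\sum_{j\in Q_c\cap X}x_j .
\]
At most one job of class at most $c$ is pending just before $t_c$. We call it the \emph{straggler} of $c$, and call $c$ \emph{clean} if there is none.
\end{defn}

During $[t_c,t]$ the algorithm is busy with $Q_c$ and the straggler, and each of these jobs has $x_j\le2^{c+2}$. In the same interval the optimal solution processes all of $Q_c\setminus X$. Therefore
\begin{equation}\label{eq:vol}
V_c\le W_c+2^{c+2},\qquad\text{and}\qquad V_c\le W_c\ \text{ if $c$ is clean.}
\end{equation}
Let $g_c=2^{-c}\sum_{j\in X:\,x_j\le2^{c+2}}x_j$, so that $W_c\le2^cg_c$. We use the subadditivity of $z^{1/8}$ and sum a geometric series for each job to get
\begin{equation}\label{eq:g}
\sum_cg_c\le8|X|,\qquad\sum_cg_c^{1/8}=O(|X|).
\end{equation}

\begin{prop}\label{prop:clean}
For every class $c$ there is a clean class $b(c)\ge c$ such that at most three classes in $(c,b(c)]$ are nonempty at time $t$.
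\end{prop}
\begin{proof}
If $c$ is clean, take $b(c)=c$. Otherwise the job $q$ processed just before $t_c$ is a \zag{} job of some class $c'>c$. The pending job before it is a \zig{} job $q'$, whose class we denote by $b+1$. No class above $c$ is processed after $t_c$, so $q'$ is still partial at $t$. By Observation~\ref{obs:order}(b), $q'$ is the job processed just before $t_b$. Hence $b$ is clean.

Just before $t_c$, the only nonempty class in $(c,b]$ was $c'$. From then on $q$ may enter $c'+1$, and other jobs may enter $c+1$. No other class in $(c,b]$ receives a job.
\end{proof}

\subsubsection{Bounding a Single Class}

For an index $i$, consider the leftovers $y_{j,c}$ of the jobs $j\in[i,n]\setminus X$. Let $N(c,i)$ be the number of positive ones and $v(c,i)$ their sum. Let $\rho(c,i)$ be the largest of them, capped at $1$.

\begin{lem}\label{lem:class}
For every class $c$ and index $\sigma$ there is a random variable $Y_{c,\sigma}\ge0$ of mean $O(1)$, depending only on $(U_j,M_j)_{j\ge\sigma}$, with the following property. For all $i\ge\sigma$ and $A\ge1$, the values $N,v,\rho$ at $(c,i)$ satisfy
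\[
N\le O(AL)\,(v+v^{1/8})+\frac{Y_{c,\sigma}}A\Bigl(\frac\rho L\Bigr)^{1/8}.
\]
\end{lem}
\begin{proof}
For $c=0$ we have $N\le v$, so let $c\ge1$. Fix a hypothesis $h=(\lambda,\beta)$. Let $\tau_h$ be the first job in $[\sigma,n]$ that refutes $h$ at $c$, or $n$ if there is none. Condition on the marks of the violators of $h$, which fixes $\tau_h$. Apply Lemma~\ref{lem:left} to $[\sigma,\tau_h]\setminus X$, computing all thresholds from $h$. Let $Z_h$ be the variable of part (a). Let $\xi_h=\min(1,\lambda y)$, where $y$ is the last positive leftover, and let $\xi_h=1$ if there is none.

The number of violators in $[\sigma,\tau_h]$ is dominated by a geometric variable of mean $2^\lambda$, so $\E[H^4]=O(1)$. Thus $\E[Z_h^4]=O(1)$, and $\Pr(\xi_h\le\eta)=O(\eta)$. By Cauchy--Schwarz, $K_h=Z_h\xi_h^{-1/8}$ has $\E[K_h^2]=O(1)$. There are $1+\log\lambda$ hypotheses for each power of two $\lambda$, so
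\[
Y_{c,\sigma}=\sum_hK_h^2\lambda^{-1/4}
\]
has mean $O(1)$.

The jobs of $[i,n]$ that actually use $h$ at class $c$ form a suffix of $[\sigma,\tau_h]$, possibly empty. Let $N_h$ and $v_h$ be their contributions to $N$ and $v$. If $N_h>0$ then $\xi_h\le\lambda\rho$. So in all cases $N_h\le64\lambda v_h+K_h(\lambda\rho)^{1/8}$. By the AM--GM inequality,
\[
K_h\lambda^{1/8}\le A\lambda^{1/2}L^{1/8}+A^{-1}K_h^2\lambda^{-1/4}L^{-1/8}.
\]
Sum over the hypotheses with $\lambda\le L$. For these, $\sum_h\lambda^{1/2}L^{1/8}=O(L)$, and the lemma follows since $\rho\le v$.
\end{proof}

\subsubsection{Locating the Occupied Classes}

The error terms in Lemma~\ref{lem:class} are correlated with the random amounts $x_j$. We therefore give each job a scale that depends on the input alone.

\begin{defn}[scale]
Call job $i$ \emph{$z$-small} if $p_i,\ep_i\le z$. Let $S(z,s,u)$ be the total processing time of the $z$-small jobs released in $[s,u)$. The \emph{scale} of $j$ is
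\[
D_j=\inf_{z\ge1,\ s\le r_j}\Bigl(z+\sup_{u\in[s,t]}\bigl(u-s-S(z,s,u)\bigr)\Bigr).
\]
\end{defn}

Let $\Lambda=8\mu+4k+4$, and note that $\log\Lambda=O(\Phi)$.

\begin{prop}\label{prop:scale}
Every job has $x_j\le4LD_j$. Every $j\in Q_c$ has $D_j\le\Lambda(2^c+W_c)$.
\end{prop}
\begin{proof}
Fix $z$ and $s$; the supremum is nonnegative, as $u=s$ is allowed. Let $a$ be minimal with $2^a>Lz$. A $z$-small job is not trusted at $a$, so it completes before reaching class $a$. If $j$ has never been processed in a class at least $a$, then $x_j\le2^{a+1}\le4Lz$. Otherwise $j$ is not $z$-small. Let $u\le t$ be the last time at which $j$ is processed. At most one $z$-small job is pending just before $u$, so $x_j+S(z,s,u)-z\le u-s$. This proves the first claim.

For the second, take $s=t_c$ and $z=8\mu(2^c+W_c)$. By~\eqref{eq:vol}, every job in $Q_c\setminus X$ has size at most $2^{c+3}+W_c$. So it is $z$-small or an outlier. During $[t_c,t]$, the algorithm spends at most $W_c+(k+1)2^{c+2}$ on $X$, the outliers and the straggler. This bounds the supremum.
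\end{proof}

Define the non-random weights
\[
\omega_c=\sum_{j\in X}\frac{\min(D_j,2^c)}{\max(2^c,D_j/\Lambda)} .
\]
The term of $j$ equals $1$ for $O(\log\Lambda)$ classes, and decays geometrically on both sides. Hence
\begin{equation}\label{eq:omega}
\sum_c\omega_c^{1/8}=O(\Phi)\cdot|X| .
\end{equation}

\begin{defn}[regular, special and loose classes]
A class $c$ that is nonempty at $t$ is \emph{regular} if every $j\in X\cap Q_{b(c)}$ has $x_j\le2^{c+2}$ and $D_j\le\Lambda2^{c+1}$. Otherwise it is \emph{special}. A special class is \emph{loose} if $W_c<2^c$ and $V_c>2W_c$.
\end{defn}

For a regular class $c$, let $i_c$ be its oldest full job. For a special class, let $i_c$ be its oldest full job in $Q_c$. Write $N_c,v_c,\rho_c$ for the values at $(c,i_c)$, taken as zero if $i_c$ does not exist. By~\eqref{eq:suffix}, $N_c$ counts every full job of class $c$ outside $X$, except possibly the straggler of a special class.

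\begin{prop}\label{prop:types}
There are at most $40|X|$ special classes, and $\sum_c(v_c+v_c^{1/8})=O(|X|)$. Moreover, $\rho_c\le16L\omega_c$ unless $c$ is loose.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:clean}, each integer lies in at most four of the intervals $[c,b(c)]$ with $c$ nonempty. Let $c$ be special and $b=b(c)$. One possibility is that $W_b>2^b$, which holds for at most $8|X|$ values of $b$ by~\eqref{eq:g}. Otherwise all $j\in Q_b$ have $x_j\le2^{b+2}$ and $D_j\le\Lambda2^{b+1}$. Then $[c,b]$ contains $\lceil\log x_j\rceil-2$ or $\lceil\log(D_j/\Lambda)\rceil-1$ for some $j\in X$. So there are at most $4\cdot10|X|$ special classes.

If $c$ is regular, then $i_c\in Q_{b(c)}$ because $b(c)$ is clean. By~\eqref{eq:suffix} and~\eqref{eq:vol}, $v_c\le W_{b(c)}/2^c\le g_c$. Each $j\in X\cap Q_{b(c)}$ has $x_j\le4L\min(D_j,2^c)$ and $D_j/\Lambda\le2^{c+1}$. Hence also $\rho_c\le v_c\le8L\omega_c$.

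If $c$ is special, then $v_c\le V_c/2^c\le g_c+4$. Together with~\eqref{eq:g}, this bounds the sum. Proposition~\ref{prop:scale} gives $W_c/(2^c+W_c)\le4L\omega_c$. If $c$ is not loose, then
\[
\rho_c\le\min(1,V_c/2^c)\le2\min(1,W_c/2^c)\le16L\omega_c.\qedhere
\]
\end{proof}

\subsubsection{Bounding Loose Classes}

In a loose class, most of the volume is due to time spent on the straggler. The class may then be far from every scale $D_j$. We show that it can nevertheless be recognized in advance.

Below, $\eta$ ranges over $\frac12,\frac14,\frac18,\ldots$, and $J_\sigma=[\sigma,n]\setminus X$.

\begin{defn}[candidates]
An index $\sigma\le n$ is a \emph{$(c,\eta)$-candidate} if both of the following hold.
\begin{enumerate}
\item The largest processing time in $J_\sigma$ lies in $[2\eta2^c,\,9\cdot2^c]$.
\item Some job $o<\sigma$ has received $\min(p_o,T_{o,c+1})-\alpha$ by time $r_\sigma$, where $\alpha\ge0$ and
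\[
\alpha+\sum_{j\in J_\sigma}p_j-(t-r_\sigma)\ge\eta2^c .
\]
\end{enumerate}
\end{defn}

Whether $\sigma$ is a candidate depends only on the input and on $(U_j,M_j)_{j<\sigma}$.

\begin{prop}\label{prop:cand}
If $c$ is loose and $2\eta\le\rho_c$, then the first job $\sigma$ of $Q_c$ is a $(c,\eta)$-candidate.
\end{prop}
\begin{proof}
Jobs in $J_\sigma=Q_c\setminus X$ have size at most $2^{c+3}+W_c\le9\cdot2^c$, and one of them has size at least $\rho_c2^c$. As $V_c>W_c$, the class has a straggler $o$, and $x_o\le\min(p_o,T_{o,c+1})$. During $[r_\sigma,t]$ the machine is busy with $Q_c$ and $o$, so
\[
t-r_\sigma\le\alpha+\sum_{j\in J_\sigma}p_j-V_c+W_c .
\]
Finally, $V_c-W_c\ge V_c/2\ge\eta2^c$.
\end{proof}

\begin{prop}\label{prop:few}
In every outcome, at most $O(\log\frac1\eta)\cdot\delta(t)$ classes $c$ have a $(c,\eta)$-candidate.
\end{prop}
\begin{proof}
Let $\sigma$ be a candidate, with job $o$. If $o$ receives $\min(p_o,T_{o,c+1})$ by time $t$, then $J_\sigma$ has remaining volume at least $\eta2^c$. Otherwise $o$ is pending in some class $c'\le c$. The largest job of $J_\sigma$ is then either pending, or was completed in a class below $c'$. In the latter case $2\eta2^c\le2^{c'+1}$.

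Associate two numbers with each job pending at $t$: its size, and $2$ to the power of its class. In all the cases above, those of the $2\delta(t)$ numbers that are at most $9\cdot2^c$ sum to at least $\eta2^c$. Summing over these numbers $z$, we obtain
\[
\sum_{z\le9\cdot2^c}\min\Bigl(1,\frac z{\eta2^c}\Bigr)\ge1 .
\]
Over all $c$, each number contributes $O(\log\frac1\eta)$ to the left side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $Y^*_{c,\eta}=Y_{c,\sigma}$ for the first $(c,\eta)$-candidate $\sigma$, and $Y^*_{c,\eta}=0$ if there is none. The event that $\sigma$ is the first candidate is independent of $Y_{c,\sigma}$. So $\E[Y^*_{c,\eta}]$ is at most a constant times the probability that a candidate exists. By Proposition~\ref{prop:few},
\begin{equation}\label{eq:ystar}
\sum_\eta\eta^{1/8}\sum_c\E[Y^*_{c,\eta}]\le O(1)\cdot\E[\delta(t)] .
\end{equation}

Apply Lemma~\ref{lem:class} to each class with $N_c>0$. If the class is not loose, use $\sigma=1$. If it is loose, choose $\eta$ with $2\eta\le\rho_c<4\eta$ and use the first $(c,\eta)$-candidate, which is at most $i_c$ by Proposition~\ref{prop:cand}. By Proposition~\ref{prop:types},
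\[
\sum_cN_c\le O(AL)\,|X|+\frac2A\sum_c\omega_c^{1/8}\,Y_{c,1}+\frac2A\sum_\eta\eta^{1/8}\sum_cY^*_{c,\eta}.
\]
There are at most $41|X|+\sum_cN_c$ full jobs. Take expectations, and use Proposition~\ref{prop:partial} with~\eqref{eq:omega} and~\eqref{eq:ystar}:
\[
\E[\delta(t)]\le O(A\Phi)\,|X|+O(1/A)\,\E[\delta(t)] .
\]
Since $\delta(t)\le n$, choosing $A$ to be a large absolute constant proves the lemma.
\end{proof}

\section{The $\Frz$ Algorithm}\label{sec:many}

Now let $m\ge2$, and let all processing times lie in $[1,P]$, where $P=2^C$ for an integer $C\ge1$. Let $\ell$ be the least power of two with $2^{\ell/4}\ge2P^2\ell$. Then $\ell=\Theta(\log P)$ and $\ell\ge32$. Set
\[
R=mP\ell,\qquad B=2P^2\ell .
\]

\subsection{The Algorithm}

\paragraph{Admission.}
The algorithm ignores job $j$ until its \emph{admission time} $a_j$, where $a_1=r_1$ and $a_j=\max(r_j,\,a_{j-1}+1/R)$.

\paragraph{Probes.}
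Job indices are divided into consecutive blocks of size $B$. In each block one uniformly random index is a \emph{probe}. A probe runs on its own machine from admission to completion. At most $RP=mB/2$ jobs are admitted in a half-open interval of length $P$. So at most $\lceil m/2\rceil+1\le m$ probes run at once.

\paragraph{Thresholds.}
Only hypotheses with $\lambda\ge\ell$ are used. A hypothesis is discarded once its assertion has failed for more than $m2^{\lambda/2}$ completed probes. On admission, a non-probe $j$ receives the first hypothesis not yet discarded. All its thresholds are computed from this hypothesis, with $M_j=0$. We set $T'_{j,c}=\max(\frac12,T_{j,c})$ for $1\le c\le C$, and $T'_{j,C+1}=\infty$.

\paragraph{Stages.}
The machines not used by probes are offered to the following stages in turn:
\[
\text{queue }0,\quad\text{stack }1,\quad\text{queue }1,\quad\ldots,\quad\text{stack }C,\quad\text{queue }C .
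\]
Each stage \emph{passes} the machines it does not use to the next. We refer to machine time as \emph{capacity}. A non-probe starts in queue $0$. A job $j$ in queue $c-1$ or stack $c$ moves to queue $c$ as soon as it has received $T'_{j,c}$ in total without completing.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm $\Frz$.}
\begin{enumerate}
\item \emph{Queues.} A queue gives one machine to each of its jobs, oldest first, while machines remain.
\item \emph{Freezing.} For $c<C$, a \emph{$c$-freeze} occurs whenever the total capacity passed by queue $c$ reaches a new positive multiple of $2m\,2^{c+1}/\ell$. All jobs in stack $c$ (if $c\ge1$) and queue $c$ then form a \emph{batch}, possibly empty, which is pushed onto stack $c+1$.
\item \emph{Stacks.} Stack $c$ offers its machines to its batches, newest first. Each batch draws an independent exponential variable $d$ of mean $1$. It \emph{sleeps}, using no machines, until it has been offered capacity $dm2^c/\ell$. Afterwards its jobs share the offered machines equally, up to rate $1$ each.
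\item \emph{Waking.} While a stack would pass a machine and has a sleeping batch, it wakes its oldest sleeping batch early.
\end{enumerate}
\end{minipage}}
\end{center}

Simultaneous events are handled in this order: completions and moves, freezes by increasing $c$, admissions.

\begin{thm}\label{thm:many}
$\Frz$ is $O(\Phi+\log P)$-competitive on $m\ge2$ machines.
\end{thm}

\subsection{Analysis}

In this section, $L$ is the least power of two that is at least $\max(\ell,\,2\mu,\,2\log(2+k/m))$. Then $L=O(\Phi+\log P)$ and $k\le m2^{L/2}$. By Observation~\ref{obs:true}, every hypothesis used has $\lambda\le L$. Let $\delta^a(t)$ be the number of admitted pending jobs.

\begin{lem}\label{lem:mlocal}
For every time $t$, $\E[\delta^a(t)]\le O(L)\cdot(\delta^*(t)+m)$.
\end{lem}

We fix $t$ and prove the lemma, and then deduce the theorem. The rules have two immediate consequences.

\begin{obs}\label{obs:stages}
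When a stage passes a machine, all jobs in that stage and in earlier ones run at rate $1$. Together with the running probes they number fewer than $m$. In particular, every batch has fewer than $m$ jobs. Moreover, the probes and the stages up to queue $c$ are unaffected by later stages.
\end{obs}

\subsubsection{Bounding the Volume}

Fix $c\le C$. If $c<C$, let $u_c$ be the time of the last $c$-freeze up to $t$. If $c=C$, let $u_c$ be the supremum of the times before $t$ at which a machine is idle. For $i=c-1,\ldots,0$, let $u_i$ be the time of the last $i$-freeze up to $u_{i+1}$. A time that does not exist is taken as $0$.

Put $s=u_0$. A job is \emph{old} if it is admitted before $s$, and \emph{new} if it is admitted in $[s,t]$. By induction on $i<C$, after time $u_i$ every pending old non-probe lies beyond queue $i$. So for $c<C$, all jobs in the stages up to queue $c$ at time $t$ are new. For $c=C$, fewer than $m$ old jobs are pending after $u_C$.

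Let $V_c$ be the remaining volume at $t$ of the jobs outside $X$ that are new or lie in a stage up to queue $c$.

\begin{lem}\label{lem:mvol}
$\E\bigl[\sum_{c=0}^CV_c/2^c\bigr]=O(|X|+m)$.
\end{lem}
\begin{proof}
Fix $c$. We first claim that at no time in $[s-P,s]$ has a job been waiting for admission for more than one time unit. This is clear if $s=0$. Otherwise, such a wait would imply that at least $R$ jobs are admitted in $[s-P-1,s)$. Fewer than $m$ of these are running probes or lie in queue $0$ just before $s$. Each of the others has received at least $\frac12$, or has taken part in a $0$-freeze. Such freezes are at least $4/\ell$ apart. The total is thus at most $m+4mP+m(1+P\ell/2)<R$, which proves the claim.

It follows that new jobs are released no earlier than $s-1$. By time $s$, the optimal solution has given them at most $m$ in total. It also follows that on each probe running at $s$, the optimal solution is ahead of the algorithm by at most $1$. Let $w$ be the algorithm's work during $[s,t]$ on old probes outside $X$. The optimal solution completes these probes, and the new jobs outside $X$, by time $t$. Hence
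\begin{equation}\label{eq:mopt}
m(t-s)\ge\sum_{j\text{ new},\,j\notin X}p_j+w-2m .
\end{equation}

Call capacity in $[s,t]$ \emph{lost} if it is unused, or goes to an old non-probe, or goes to a stage beyond queue $c$. Put $u_{c+1}=t$. For $i<C$, all capacity lost in $(u_i,u_{i+1}]$ is passed by queue $i$, so it is at most $4m2^i/\ell$. If $c=C$, at most $mP$ is lost after $u_C$. The total loss is therefore at most
\[
\Gamma_c=8m2^c/\ell+mP\cdot\I(c=C).
\]

A new non-probe with $x_j>2^{c+3}$ has received at least half of its processing beyond queue $c$. Such jobs have thus received at most $\Gamma_c$ in total up to queue $c$. If $X$ contains $\pi$ probes, we conclude that
\[
m(t-s)\le\sum_{j\text{ new},\,j\notin X}x_j+w+2\Gamma_c+P\pi+\sum_{j\in X:\,x_j\le2^{c+3}}x_j .
\]
Combine this with~\eqref{eq:mopt}, and add the volume of the old jobs when $c=C$:
\[
V_c\le2m+3\Gamma_c+P\pi+\sum_{j\in X:\,x_j\le2^{c+3}}x_j .
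\]
Divide by $2^c$ and sum over $c$. The lemma follows from $C+1\le\ell$ and $\E[\pi]=|X|/B\le|X|/P$.
\end{proof}

\subsubsection{Bounding the Queues and Stacks}

\begin{lem}\label{lem:queue}
At time $t$, queue $c$ holds at most $O(L)\,V_c/2^c+Z_c$ jobs outside $X$, where $\E[Z_c]=O(m)$.
\end{lem}
\begin{proof}
Assume that the queue has more than $m$ jobs, and let $i$ be the $(m+1)$-st oldest. Every admitted job $j\ge i$ is new. Since the admission of $j$, the $m$ oldest jobs of the queue have been pending in stages up to queue $c$. So $j$ has never been processed in queue $c$ or later. For $c=0$ this proves the lemma, as $p_j\ge1$. For $c\ge1$, every admitted non-probe $j\ge i$ has $x_j\le T'_{j,c}$, and hence $p_j-x_j\ge2^cy_{j,c}/2$. Also, every job in the queue has $y_{j,c}>0$.

Condition on the choice of probes. This fixes all hypotheses and leaves the $U_j$ independent. Apply Lemma~\ref{lem:left}(a) to the admitted non-probes outside $X$. It remains to show that $\E[H]=O(m)$.

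Fix a hypothesis. Consider the blocks up to the first one by which it fails for more than $m2^{\lambda/2}$ probes, or all blocks if there is none. Whether a block is included depends only on earlier blocks, and each job is a probe with probability $1/B$. So in expectation the hypothesis fails for at most $B(m2^{\lambda/2}+1)$ jobs in these blocks. Probes complete within time $P$, so at most $RP$ later jobs receive this hypothesis. Using $B\le2^{\ell/4}$ and summing over powers of two,
\[
\E[H]\le\sum_{\lambda\ge\ell}(1+\log\lambda)\,2^{1-\lambda}\Bigl(B(m2^{\lambda/2}+1)+\frac{mB}2\Bigr)=O(m).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:stack}
Let $X_c$ be the set of jobs of $X$ in stack $c$ at time $t$. The stack then holds at most $O(\ell)\,(V_c/2^c+|X_c|)+Z'_c$ jobs, where $\E[Z'_c]=O(m)$.
\end{lem}
\begin{proof}
Condition on the probes, on all $U_j$, and on the delays in earlier stacks. By Observation~\ref{obs:stages}, this fixes the machines offered to stack $c$ at all times. It also fixes the batches, and the \emph{demand} of each of their jobs, meaning the processing after which the job completes or moves to queue $c$. Measure time in units of $2^c/\ell$. Consecutive batches are then separated by exactly $2m$ offered capacity.

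Number the batches pushed by time $t$ as $1,2,\ldots$, newest first. We begin with the \emph{ideal} process, in which batches are neither woken early nor removed by $c$-freezes. In it, define:
\begin{itemize}
\item $m\kappa_i$, the capacity offered to batch $i$ up to time $t$;
\item $mb_i$, the number of jobs left in batch $i$ at time $t$;
\item $m\gamma_i$, the remaining demand of batch $i$ at time $t$, capped at $m$.
\end{itemize}
The delays $d_1,\ldots,d_{i-1}$ determine the machines offered to batch $i$. Let $\bar b_i$ and $\bar\gamma_i$ denote means given these delays.

\textbf{Step 1: $\bar b_i\le e\bar\gamma_i+e^{1-\kappa_i}$.}
All jobs still in the batch have received the same amount since it was pushed; call this amount the level. Suppose that the batch is awake, is offered $a$ machines and has $n'$ jobs. The level then grows at rate $\min(1,a/\max(n',1))$, which we take as the definition when $n'=0$. This rate is at least $a/m$, and is nondecreasing in the level. Let $\psi(d)$ be the level at time $t$ when the delay is $d$. Then
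\[
\psi(d)\ge\kappa_i-d,\qquad\psi(d+1)\le(\psi(d)-1)^+ .
\]
The second inequality holds because the earlier start gives a lead of at least $1$ by the time of the later start, and a lead never shrinks.

Consider a job of demand at least $1$. If it remains in the batch under delay $d$, then at least $1$ of its demand remains under delay $d+1$. Shifting by $1$ multiplies the exponential density by $1/e$, so such jobs contribute at most $e\bar\gamma_i$. Any other job remains only if $d>\kappa_i-1$, which has probability at most $e^{1-\kappa_i}$.

\textbf{Step 2: $e^{-\kappa_{i+1}}\le\frac12(e^{-\kappa_i}+\bar\gamma_i)$.}
Let $mw$ be the total demand of batch $i$. Batch $i+1$ is offered $2m$ before batch $i$ arrives, and afterwards whatever batch $i$ does not use. So $\kappa_{i+1}\ge2+(\kappa_i-w)^+$. If $w\le1$, then $\kappa_{i+1}\ge\kappa_i+1$. If $w>1$, then $\gamma_i=1$ whenever $d_i\ge(\kappa_i-w)^++1$, and so $\bar\gamma_i\ge e^{1-\kappa_{i+1}}$.

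\textbf{Step 3: summation.}
Step 2 gives $\sum_{i\le r}e^{-\kappa_i}\le2+\sum_{i\le r}\bar\gamma_i$ for every $r$. By Step 1, $\sum_{i\le r}\bar b_i\le2e+2e\sum_{i\le r}\bar\gamma_i$. Apply Fact~\ref{fact:ville} to $(b_i)$ and to $(\gamma_i)$. We obtain a variable $Z$ of mean $O(1)$ such that
\begin{equation}\label{eq:ideal}
\sum_{i\le r}b_i\le8e\sum_{i\le r}\gamma_i+Z\qquad\text{for all }r.
\end{equation}

\textbf{Step 4: the real process.}
Let $r+1$ be the newest batch that has been woken early or removed by a $c$-freeze. If there is none, let $r$ be the number of batches. Batches $1,\ldots,r$ behave exactly as in the ideal process, and their remaining demand is at most $\ell(V_c/2^c+2|X_c|)$.

If batch $r+1$ was removed, so were all older ones. If it was woken early, then the older batches were awake and left a machine unused, so they held fewer than $m$ jobs. In both cases fewer than $2m$ jobs lie outside batches $1,\ldots,r$. The lemma now follows from~\eqref{eq:ideal}.
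\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mlocal}]
Sum Lemmas~\ref{lem:queue} and~\ref{lem:stack} over the $C+1\le L$ classes, and apply Lemma~\ref{lem:mvol}. The jobs not yet counted are at most $m$ probes and at most $|X|$ others.
\end{proof}

\subsubsection{Integrating over Time}

It remains to confine the additive term $O(Lm)$ to a small, non-random set of times.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Shrink every job to size $1$, and replace the machines by one machine of speed $R\ge m$. This cannot increase the optimum. First-come-first-served is optimal for the new instance, and it starts job $j$ at $a_j$. Hence $\sum_j(a_j-r_j)\le\opt$.

Let $f(t)$ be the number of jobs with $a_j\le t\le a_j+4p_j$, so that $\int f=4\sum_jp_j\le4\,\opt$. Let $G$ be the set of times $t$ for which $f(t)\ge m/4$, or for which the jobs admitted in some interval $[t-w,t]$, $w>0$, have total size at least $mw/16$. By Markov's inequality and the weak Hardy--Littlewood maximal inequality, $G$ has measure $O(\sum_jp_j/m)$.

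Call a time \emph{saturated} if no machine is idle. At all other times, every admitted pending job runs at rate $1$. Let $t\notin G$. We claim that less than half of every interval $[t-w,t]$ is saturated. Otherwise take the largest $w>0$ for which this fails. Consider a job processed in $[t-w,t]$ with $a_j<t-4w$. By the maximality of $w$,
\[
p_j\ge(t-a_j)-w-\tfrac12(t-a_j)\ge\tfrac14(t-a_j),
\]
so $f(t)$ counts it. Such jobs receive less than $mw/4$ in $[t-w,t]$. The jobs admitted in $[t-4w,t]$ also receive less than $mw/4$. This contradicts the choice of $w$.

By the claim, every admitted job pending at $t\notin G$ has $p_j\ge(t-a_j)/2$. Thus $\delta^a(t)\le f(t)$ outside $G$. On $G$ we use Lemma~\ref{lem:mlocal}. The expected total flow time is at most
\[
\opt+4\,\opt+O(L)\,(\opt+m|G|)=O(L)\cdot\opt.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Let $\varphi:\{0,1,\ldots\}\to[1,\infty]$ be nonincreasing and not identically infinite. Say that an input \emph{obeys} $\varphi$ if $\mu(k)\le\varphi(k)$ for every $k$. Such an input has $\Phi\le\Phi_\varphi$, where $\Phi_\varphi=\min_k\{\varphi(k)+\log(2+k/m)\}$.

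\begin{thm}\label{thm:lb}
Fix $m$, $\varphi$ and $P\ge\Phi_\varphi$. On inputs that obey $\varphi$ and have processing times in $[1,P]$, every randomized algorithm has competitive ratio $\Omega(\Phi_\varphi)$. For $m\ge2$ the ratio is $\Omega(\Phi_\varphi+\log P)$.
\end{thm}
\begin{proof}
Leonardi and Raz~\cite{LR} proved a randomized lower bound of $\Omega(\log P)$ for $m\ge2$, even with exact estimates. For the other term we adapt the construction of~\cite{MPT,ALT22}, and count its inexact jobs.

Let $\nu$ be the largest multiple of $8$ that is at most $\Phi_\varphi/2$. We may assume that $\nu$ is large. Let $N=m2^{\nu/2}$, $D=N2^{-\nu/8}$ and $t=2(N-D)/m$. At time $0$ release $N$ jobs with estimate $1$. Their sizes are independent geometric variables of mean $2$, capped at $\nu$. At each of the times $t,t+1,\ldots$, for a long period, release $m$ exactly estimated unit jobs. For $k<N$ we have $\log(2+k/m)\le\nu$, and so $\varphi(k)\ge\nu$. For $k\ge N$ we have $\mu(k)=1$. Hence the input obeys $\varphi$.

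Fix a deterministic algorithm and a time during the stream. Let $w$ be the work done on the initial jobs since $t$. At least $w$ unit jobs are pending. Each completed unit of an initial job, other than a $\nu$-th unit, is its last with probability $\frac12$ given the past. So in expectation at most $(mt+\E[w])/2+N2^{1-\nu}$ initial jobs are complete. The expected number of pending jobs is therefore at least $D-N2^{1-\nu}\ge D/2$.

By Chebyshev's inequality, except with probability $O(N/D^2)$, the initial volume is at most $2N+D$ and at least $D/2$ jobs are larger than $\nu/8$. An offline schedule then sets aside $\lceil24D/\nu\rceil$ of these jobs. The others have total size at most $mt$, and each has size at most $t$, so they can be completed by time $t$. The schedule serves the stream on arrival. Its expected number of pending jobs during the stream is $O(m+D/\nu+N^2/D^2)=O(D/\nu)$. Yao's principle gives a ratio of $\Omega(\nu)$ as the stream grows.
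\end{proof}

A standard adversary in the style of~\cite{MPT} shows that the logarithmic dependence on $k$ needs randomization.

\begin{prop}
On one machine, every deterministic algorithm has competitive ratio at least $(k+1)/2$ on inputs in which all but $k\ge1$ estimates are exact.
\end{prop}
\begin{proof}
Release $k$ jobs at time $0$. Let none of them complete until time $t=k^2$, and then set $p_j=x_j+1$. The $k-1$ smallest have total size at most $t(1-1/k)+k-1<t$. From time $t$ on, release one exactly estimated unit job per time unit. Throughout this stream the algorithm has at least $k+1$ pending jobs, while an offline schedule has at most two.
\end{proof}

\section{Discussion and Open Problems}

We have determined, up to constant factors, how the randomized competitive ratio for total flow time depends on the error profile of the estimates. The distortion of the bulk of the jobs enters linearly, and the number of exceptions enters logarithmically. The size of the exceptional errors does not enter at all.

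Several questions remain on multiple machines. We do not know whether $O(\mu+\log P)$ can be achieved deterministically, or without migration. It would also be good to remove the need to know the range of processing times. Finally, it is natural to ask whether outliers can be tolerated for weighted flow time and for stretch.

\end{document}
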